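\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\psub}[2]{\mathbf{P}_{#1}\left\{#2\right\}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\w}{wid}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Most spanning trees are short and fat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60J27, 05C05, 05C50, 60E15}

\begin{abstract}
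We bound the diameter of the random spanning tree of an arbitrary finite network in terms of the spectrum of the network. For example, let $G$ be any connected regular graph on $n$ vertices, with normalized Laplacian eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$. Then for every $k<n$, the uniform spanning tree of $G$ has diameter $O((kn)^{1/2}\lambda_{k+1}^{-1/4})$, with exponential tails. This is sharp in all three parameters, and for $k=1$ it is the optimal form of a bound proved by Aldous in 1990.

The general theorem requires no assumption on degrees, symmetry, dimension or mixing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{network} is a set $V$ of size $n\ge2$ with symmetric conductances $c(v,w)\ge0$, such that $c(v,v)=0$ and the pairs of positive conductance form a connected graph. Write $c(v)=\sum_wc(v,w)$. The \emph{random spanning tree} $T$ of the network takes each value with probability proportional to the product of the conductances of its edges. When the edges all have the same conductance, $T$ is the uniform spanning tree. Once a root is chosen, the \emph{height} $\h(T)$ is the greatest distance from the root, and the \emph{width} $\w(T)$ is the greatest number of vertices at a common distance from the root.

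Next, fix any probability measure $\pi$ on $V$ with full support, and consider the Markov chain that jumps from $v$ to $w$ at rate $c(v,w)/\pi(v)$. It is reversible with stationary law $\pi$, and it leaves $v$ at rate $q(v)=c(v)/\pi(v)$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of minus its generator, and set
\[
K(t)=\sum_{i=1}^n\frac1{(1+t\lambda_i)^2},\qquad \ell(v)=\Big(\frac{\pi(v)}{q(v)}\Big)^{1/3}=\Big(\frac{\pi(v)^2}{c(v)}\Big)^{1/3}.
\]
The \emph{length} of a set $A\subset V$ is $\ell(A)=\sum_{v\in A}\ell(v)$, and $\diam_\ell(T)$ is the greatest length of a path in $T$. Our main theorem applies to every network and every $\pi$.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that, for all $t\ge\max_v1/q(v)$ and all $x\ge1$,
\[
\p{\diam_\ell(T)>Cx\,t^{1/3}K(t)^{2/3}}\le e^{-x}.
\]
\end{thm}

The law of $T$ does not involve $\pi$, so $\pi$ is a free parameter. If $\pi(v)$ is proportional to $c(v)^{1/2}$ then $\ell$ is constant, and we obtain a bound on the ordinary diameter $\diam(T)$ in every network. The next two theorems use the more familiar choice of simple random walk. In both, $T$ is the uniform spanning tree of a connected simple graph $G$ on $n$ vertices, and the $\lambda_i$ are the eigenvalues of $I-P$, where $P$ is the transition matrix of simple random walk on $G$.

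\begin{thm}\label{thm:bubble}
There is an absolute constant $C$ with the following property. Suppose that $G$ has minimum degree $\delta$ and average degree $\bar d$. For $1\le k\le n/2$ let $B_k=n^{-1}\sum_{i>k}\lambda_i^{-2}$. Then for all $x\ge1$,
\[
\p{\diam(T)>Cx\,(\bar d/\delta)^{1/3}\,(kn)^{1/2}B_k^{1/6}}\le e^{-x}.
\]
\end{thm}

Michaeli, Nachmias and Shalev \cite{MNS} proved that $\diam(T)$ has order $n^{1/2}$ when the degrees are comparable, the mixing time is at most $n^{1/2-\alpha}$ for some $\alpha>0$, and a bubble sum is bounded uniformly over the vertices. These hypotheses imply $B_1=O(1)$. Alon, Nachmias and Shalev \cite{ANS} proved the same for graphs whose minimum degree is linear in $n$, and there $B_k=O(1)$ for some bounded $k$. Theorem~\ref{thm:bubble} thus contains the upper bounds of both papers, although it does not address their lower bounds.

The theorem also applies outside the high-dimensional regime. On the torus of side $N$ in dimension $d\le3$ it gives $O(N^{(d+2)/3})$, which is Lawler's upper bound for the growth exponent of loop-erased walk \cite[Chapter 7]{Law91}. In dimension four $B_1$ has order $\log N$ and the bound is $O(N^2(\log N)^{1/6})$. By Schweinsberg's theorem \cite{Schw}, this is the order of the distance between two random vertices; see also \cite{HS}. So the exponent $1/6$ cannot be lowered.

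\begin{thm}\label{thm:gap}
There is an absolute constant $C$ such that if $G$ is regular, then for all $1\le k<n$, all $x\ge1$, and any choice of root,
\[
\p{\diam(T)>Cx\,\frac{(kn)^{1/2}}{\lambda_{k+1}^{1/4}}}\le e^{-x}
\quad\text{and}\quad
\p{\h(T)>Cx^2\,\frac{k\w(T)}{\lambda_{k+1}^{1/2}}}\le e^{-x}.
\]
\end{thm}

Aldous \cite{Ald} showed that $\e\diam(T)=O(n^{1/2}\lambda_2^{-1/2}\log n)$ for regular graphs, and Chung, Horn and Lu \cite{CHL} extended his bound to irregular graphs. The case $k=1$ of Theorem~\ref{thm:gap} removes the logarithm and halves the exponent of $\lambda_2$. The cases $k>1$ show that bottlenecks matter only through their number, however narrow they are. For other recent work on spanning trees, not used here, see \cite{Cai}.

The form of Theorem~\ref{thm:gap} comes from Addario-Berry \cite{AB}. He proved that the height of a Galton--Watson tree with any offspring law $\mu$ is at most of order $(|T|/(1-\mu(1)))^{1/2}$ and at most of order $\w(T)/(1-\mu(1))$, with universal tails. Universal bounds for trees with a given size or given degrees followed \cite{ABD,BR,DK}. Those trees are spanning trees of a complete graph, weighted by their degrees. Here the degrees carry no weights and the underlying graph is arbitrary, with $\lambda_2^{1/2}$ in the role of $1-\mu(1)$. The two settings meet in the conditioned Poisson tree, and neither contains the other.

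The following example shows that Theorem~\ref{thm:gap} is tight. Take a cubic expander $H$ on $m$ vertices, with $m$ large. Replace each edge by a string of $j$ diamonds (copies of $K_4$ minus an edge) joined in series, so that the graph remains cubic. Cauchy--Schwarz along the strings, with the Poincar\'e inequality for $H$, shows that the new graph has spectral gap at least of order $j^{-2}$. Now arrange $k$ copies of it in a row. To join consecutive copies, subdivide the middle edge of a random diamond in each, and add a bridge between the two new vertices. The resulting cubic graph has $n$ of order $kjm$. Deleting the bridges and using the min--max principle shows that $\lambda_{k+1}$ is at least of order $j^{-2}$.

All strings have the same effective conductance, so in each copy the strings crossed by $T$ form a uniform spanning tree of $H$. In that tree, the distance between two random vertices has order $m^{1/2}$ with probability close to one \cite{MNS}. Hence $\e\diam(T)$ is at least of order $kjm^{1/2}$, which matches the first bound of Theorem~\ref{thm:gap}. As $j$ and $m$ vary, $\lambda_{k+1}$ takes every order between $(k/n)^2$ and $1$. This is the whole range possible for regular graphs \cite{LOG}.

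Section~\ref{sec:prelim} collects notation and the known facts that we use. Section~\ref{sec:overview} proves the inequality on which the paper rests and outlines the rest of the argument.

\subsection{Preliminaries}\label{sec:prelim}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. For a random variable $Z$ let $\|Z\|=\inf\{b>0:\e e^{|Z|/b}\le2\}$. This is a norm, and $\p{|Z|>x\|Z\|}\le2e^{-x}$. Conversely, if $\p{|Z|>xb}\le Ce^{-x/C}$ for all $x\ge1$, then $\|Z\|\lesssim b$.

Throughout, $X$ and $Y$ are independent copies of the chain, and $Y$ is always started from $\pi$. The transition matrices are $P_s$, and $\cE(f)=\frac12\sum_{v,w}c(v,w)(f(v)-f(w))^2$. For nonempty $S\subset V$ let $\sigma_S$ be the hitting time of $S$. Let $\theta(S)$ be the maximum of $\pi(f^2)/\cE(f)$ over nonzero $f$ vanishing on $S$, with $\theta(V)=0$. Thus $\theta(S)$ decreases as $S$ grows. For $S\ne V$, $v\notin S$ and $s\ge0$,
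\begin{equation}\label{eq:theta}
\frac1{q(v)}\le\theta(S),\qquad \psub{\pi}{\sigma_S>s}\le e^{-s/\theta(S)},\qquad \psub{\pi}{\sigma_S\le s}\le\frac{s+1/\lambda_2}{\theta(S)}.
\end{equation}
For the first inequality take $f=\one_{\{v\}}$. The second is the spectral theorem for the chain killed on $S$. For the third, which goes back to Aldous and Brown \cite{AldBro}, let $f$ be a maximizer with $\pi(f^2)=1$. Then $\psub{\pi}{\sigma_S>s}\ge\pi(f)^2e^{-s/\theta(S)}$, and $1-\pi(f)^2\le\cE(f)/\lambda_2=1/(\lambda_2\theta(S))$.

Let $T^S$ be the random spanning tree of the network in which $S$ is contracted to a point, viewed as a forest rooted at $S$. The \emph{branch} of $v$ is its path to $S$ in this forest, without the endpoint in $S$. Write $\h_S$ for the greatest length of a branch. We use two classical constructions; see \cite[Chapter 4]{LP}.

\emph{Wilson's algorithm} \cite{Wil}. The branch of $v$ is distributed as the loop erasure of $X[0,\sigma_S)$, where $X_0=v$. Given the branches of any fixed vertices, the rest of the forest is distributed as $T^{S'}$, where $S'$ is the union of $S$ and those branches.

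\emph{The Aldous--Broder construction} \cite{Ald,Bro}. Let $(X_s,s\in\mathbb R)$ be stationary. Join each $v\ne X_s$ to the vertex to which $X$ jumped when it last left $v$ before time $s$. The resulting tree has the law of $T$ and is independent of $X_s$.

Finally, for $S\ne V$ let $M(S)$ be the maximum over $v\notin S$ of the probability that $X$, started from $v$, and $Y$ visit a common vertex, each before its own hitting time of $S$. Set $M(V)=0$. Note that $\pi(v)\le M(S)\le1$ for $v\notin S$.

\begin{lem}\label{lem:lps}
If $\mu$ is the largest $\pi$-mass of a component of $T^S-S$, then $M(S)\le2^8\,\e\mu$.
\end{lem}
\begin{proof}
Lyons, Peres and Schramm \cite[Lemma 1.2 and the remark after it]{LPS} prove the following for two independent copies of a Markov chain killed on leaving a set, with arbitrary starting points. The probability that the second meets the loop erasure of the first is at least $2^{-8}$ times the probability that the two meet. By Wilson's algorithm, the probability that $Y$ meets the branch of $v$ before $S$ is the expected mass of the component of $v$ in $T^S-S$.
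\end{proof}

\subsection{Proof overview}\label{sec:overview}
Fix a nonempty set $S$. The last vertex of a self-avoiding path $\eta$ in $V\setminus S$ is its \emph{tip}. Let $u_s(\eta)$ be the probability that the chain, on jumping from the tip of $\eta$ at time $0$, avoids $\eta\cup S$ throughout $[0,s]$. This is decreasing in $s$. The next lemma holds for every path, random or not.

\begin{lem}\label{lem:key}
Let $\gamma$ be a self-avoiding path in $V\setminus S$, and for $v\in\gamma$ let $\gamma_v$ be its initial segment with tip $v$. Then for all $A\subset\gamma$ and $s>0$,
\[
s\sum_{v\in A}c(v)\,u_s(\gamma_v)^2\le\p{Y\text{ visits $A$ before $S$}}.
\]
\end{lem}
\begin{proof}
Let $E_v$ be the event that $Y$ first hits $\gamma_v\cup S$ at a time in $(0,s]$, does so at $v$, and after leaving $v$ does not return to $\gamma_v\cup S$ by time $s$. If $v$ precedes $v'$ on $\gamma$, then $Y[0,s]$ visits $v$ on $E_v$ but not on $E_{v'}$. So these events are disjoint.

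By reversibility, the probability that $Y$ avoids $\gamma_v\cup S$ until time $r$ and is then at $w$ equals $\pi(w)\psub{w}{\sigma_{\gamma_v\cup S}>r}$. The first hit therefore occurs at $v$ and at time $r$ with density
\[
\sum_wc(w,v)\psub{w}{\sigma_{\gamma_v\cup S}>r}=c(v)u_r(\gamma_v).
\]
It follows that $\p{E_v}\ge s\,c(v)u_s(\gamma_v)^2$. On $E_v$, the chain $Y$ visits $v$ before $S$.
\end{proof}

A jump of $X$ survives loop erasure for a further time $s$ with probability $u_s$. The expected length of a loop erasure is thus governed by the first moment of $u_s$, whereas Lemma~\ref{lem:key}, summed over the surviving jumps, controls the third moment. H\"older's inequality then shows that in time $s$ the loop erasure gains length at most about $(sM(S))^{1/3}$. The use of the third moment of an escape probability is Lawler's idea on the lattice \cite{Law91,Law95}. What we add is a version that holds in every network and from every initial path, which allows it to be iterated. This is done in Section~\ref{sec:growth}.

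Section~\ref{sec:hit} shows that a typical path of $T$ is hit in time of order
\[
\Gamma=\Big(\sum_{i\ge2}\lambda_i^{-2}\Big)^{1/2}.
\]
For transitive chains this quantity is known to give the intersection time of two walks \cite{PSSS}. In Section~\ref{sec:relate} we deduce that $\diam_\ell(T)$ is at most of order $\Gamma^{1/3}+\max_v\ell(v)$.

That bound is useless in the presence of a narrow bottleneck. However, it holds for every $\pi$, and so can be applied to a measure concentrated on part of the network. Section~\ref{sec:cells} splits any network into $O(K(t))$ cells on which the bound is effective. The main theorems follow in Section~\ref{sec:proofs} by summing over cells, and Section~\ref{sec:conc} lists some open questions.

\section{The growth of a loop-erased walk}\label{sec:growth}
Throughout this section $S$ is a nonempty proper subset of $V$. Write $\sigma=\sigma_S$, $M=M(S)$ and $b_s=(sM)^{1/3}$.

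Let $\eta_0$ be any self-avoiding path in $V\setminus S$, start $X$ at its tip, and let $(\eta_r,r<\sigma)$ evolve by loop erasure. That is, when $X$ jumps to a vertex off the path, the vertex is appended; when it jumps to a vertex on the path, everything after that vertex is erased. This is a Markov chain.

If $X$ jumps at time $r\le\sigma$, write $v_r=X_{r-}$. Say that the jump \emph{survives until} $r'\ge r$ if $X$ avoids $\eta_{r-}\cup S$ throughout $[r,r']$. In that case $r'<\sigma$ and $\eta_{r-}$ is an initial segment of $\eta_{r'}$. Distinct jumps surviving until $r'$ leave from distinct vertices. If $\eta_0$ is a single vertex, then these are exactly the vertices of $\eta_{r'}$ other than its tip.

\begin{lem}\label{lem:mean}
Let $N$ be the sum of $\ell(v_r)$ over the jumps $r\in(0,s]$ that survive until $2s$. Then $\e N\le b_s$, for every $\eta_0$.
\end{lem}
\begin{proof}
Let $U_r=u_{2s-r}(\eta_r)$ for $r<\sigma$, and $U_r=0$ otherwise. For any function $\varphi\ge0$ on paths, the compensation formula gives
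\begin{equation}\label{eq:comp}
\e\sum_r\varphi(\eta_{r-})=\e\int_0^{s\wedge\sigma}q(X_r)\varphi(\eta_r)U_r\,dr,
\end{equation}
where the sum is over the jumps counted by $N$.

Take $\varphi(\eta)=s\,c(v)u_s(\eta)^2$, where $v$ is the tip of $\eta$. Apply Lemma~\ref{lem:key} to $\eta_{2s}$ and the set of the vertices $v_r$, which all lie in $X[0,\sigma)$. This shows that the left side of \eqref{eq:comp} is at most $M$. Since $U_r\le u_s(\eta_r)$ for $r\le s$, and $qc=(q\ell)^3$, we get
\[
\e\int_0^s\big(q(X_r)\ell(X_r)U_r\big)^3\,dr\le\frac Ms.
\]
Now use \eqref{eq:comp} with $\varphi(\eta)=\ell(v)$. By H\"older's inequality, $\e N\le s^{2/3}(M/s)^{1/3}=b_s$.
\end{proof}

We next pass to a maximal inequality. Call $v$ \emph{$s$-fast} if $q(v)\ge1/s$. Since $\pi(v)\le M$ off $S$, a vertex $v\notin S$ satisfies
\begin{equation}\label{eq:fastslow}
\ell(v)\le b_s\ \text{ if it is $s$-fast},\qquad q(v)\ell(v)\le b_s/s\ \text{ if it is not}.
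\end{equation}
Let $W_s(r_1,r_2)$ be the sum of $\ell(v_r)$ over the jumps $r\in(r_1,r_2]$ from $s$-fast vertices that survive until $r_2$. For $r_1\le r_2\le r_3$,
\begin{equation}\label{eq:subadd}
W_s(r_1,r_3)\le W_s(r_1,r_2)+W_s(r_2,r_3).
\end{equation}
Set $G_s(r)=\sup\{W_s(r,r'):r\le r'\le r+s\}$. This vanishes if $r\ge\sigma$.

\begin{lem}\label{lem:max}
For every $s>0$ and every $\eta_0$, we have $\|G_s(0)\|\lesssim b_s$.
\end{lem}
\begin{proof}
Let $f(s)=\max_{\eta_0}\e G_s(0)$ and $g(s)=f(s)+b_s$. With probability at least $1/2$, the process $W_s(0,\cdot)$ does not exceed $2f(s)$ by time $s$. When it first does so, its value is at most $2g(s)$, by \eqref{eq:fastslow}. By \eqref{eq:subadd}, the strong Markov property and induction,
\begin{equation}\label{eq:geom}
\p{G_s(0)>2jg(s)}\le2^{-j}\qquad\text{for all integers }j\ge0\text{ and all }\eta_0.
\end{equation}
It therefore suffices to show that $g(s)\le Lb_s$, where $L=2^{30}$.

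We compare the scales $s$ and $Ls$. Suppose that $is\le r\le(i+1)s$ with $0\le i<L$. Each jump counted by $W_{Ls}(0,r)$ is of one of three kinds.

First, it may leave from a vertex that is not $s$-fast. By \eqref{eq:fastslow}, the total length contributed by all such jumps up to time $Ls\wedge\sigma$ has mean at most $Lb_s$.

Second, it may occur in $(i's,(i'+1)s]$ for some $i'\le i-2$, in which case it survives until $(i'+2)s$. By Lemma~\ref{lem:mean} and the Markov property, the total length contributed by all jumps with this survival property, over all $i'<L$, has mean at most $Lb_s$.

Third, it may leave from an $s$-fast vertex after time $(i-1)s$. By \eqref{eq:subadd}, these jumps contribute at most $2\max_{i'<L}G_s(i's)$. By \eqref{eq:geom} and a union bound, this has mean at most
\[
4g(s)\sum_{j\ge0}\min(1,L2^{-j})=128g(s).
\]

None of the three bounds depends on $r$, so $g(Ls)\le2Lb_s+128g(s)+b_{Ls}$. Since $b_{Ls}=1024b_s$, the inequality $g(s)\le Lb_s$ implies $g(Ls)\le Lb_{Ls}$. For all small enough $s$ no vertex is $s$-fast, so $g(s)=b_s$. The claim follows for every $s$.
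\end{proof}

\begin{prop}\label{prop:branch}
If $\gamma$ is the branch in $T^S$ of an independent vertex with law $\pi$, then $\|\ell(\gamma)\|\lesssim(\theta(S)M(S))^{1/3}$.
\end{prop}
\begin{proof}
Write $\theta=\theta(S)$, and generate $\gamma$ as $\eta_{\sigma-}$, starting from a single vertex with law $\pi$; the branch is empty if that vertex is in $S$. By \eqref{eq:theta}, every vertex outside $S$ is $\theta$-fast. So on the event $\sigma\le j\theta$, bounding the tip by \eqref{eq:fastslow} and the other vertices by \eqref{eq:subadd} gives
\[
\ell(\gamma)\le b_\theta+\sum_{i<j}G_\theta(i\theta).
\]
By Lemma~\ref{lem:max} there is an absolute $C$ such that $\exp(G_\theta(i\theta)/(Cb_\theta))$ has conditional mean at most $2$ given the past at time $i\theta$. The sum thus exceeds $2jCb_\theta$ with probability at most $2^je^{-2j}\le e^{-j}$. Also $\p{\sigma>j\theta}\le e^{-j}$ by \eqref{eq:theta}.
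\end{proof}

\section{Hitting times of paths in the tree}\label{sec:hit}
To use Proposition~\ref{prop:branch} we need a part of $T$ that the chain hits quickly. The symmetry argument of \cite{LPS} gives such a path with probability bounded below. We need a probability close to one, which we obtain by combining that argument with stationarity.

\begin{prop}\label{prop:hit}
Fix $o\in V$, and let $\gamma$ be the path in $T$ from $o$ to an independent vertex with law $\pi$, including both ends. Then $\p{\theta(\gamma)>2^{18}\Gamma}\le1/8$.
\end{prop}
\begin{proof}
Let $(X_s,s\in\mathbb R)$ be stationary, and let $\eta_s$ be the path from $o$ to $X_s$ in the Aldous--Broder tree at time $s$. The process $(\eta_s)$ is stationary and evolves by loop erasure, and $\eta_0$ has the law of $\gamma$. Set $\tau=256\Gamma$ and $\alpha=1/256$. For $A\subset V$ let $H(A)=\p{Y[0,3\tau]\text{ meets }A}$. By Cauchy--Schwarz and the inequality $e^{-y}\le1/y$,
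\[
\beta:=\sum_v\pi(v)\,d_{\mathrm{TV}}(P_\tau(v,\cdot),\pi)\le\frac12\Big(\sum_{i\ge2}e^{-2\lambda_i\tau}\Big)^{1/2}\le\frac\Gamma{2\tau}=\frac\alpha2.
\]

Let $\zeta_s$ be the longest common initial segment of the paths $\eta_r$, $s-\tau\le r\le s$, and let $E_s$ be the event that $H(\zeta_s)\ge\alpha$. On $E_0$, the last inequality of \eqref{eq:theta} gives $\theta(\eta_0)\le(3\tau+\Gamma)/\alpha\le2^{18}\Gamma$. So it suffices to prove that $\p{E_0^c}\le1/8$. We will show that
\begin{equation}\label{eq:flux}
\p{E_0\setminus E_{3\tau}}\le\alpha+\beta\qquad\text{and}\qquad\p{E_{3\tau}\setminus E_0}\ge\frac{\p{E_0^c}}{16}-\beta.
\end{equation}
The two left sides are equal by stationarity, so this gives $\p{E_0^c}\le16(\alpha+2\beta)\le1/8$.

For the first bound, let $\xi$ be the shortest initial segment of $\eta_{-\tau}$ with $H(\xi)\ge\alpha$, and let $\xi^-$ be $\xi$ without its tip. If there is no such segment, let $\xi^-$ be empty. On $E_0$ the segment $\xi$ exists and is an initial segment of $\eta_0$. If in addition $X[0,3\tau]$ avoids $\xi^-$, then $\xi$ remains an initial segment until time $3\tau$, and $E_{3\tau}$ occurs. Now $\xi^-$ is determined at time $-\tau$ and $H(\xi^-)<\alpha$. So $X[0,3\tau]$ meets $\xi^-$ with probability at most $\alpha+\beta$.

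For the second bound, let $h(v)$ be the least conditional probability of $E_{3\tau}$ given $\eta_\tau=\eta$, over paths $\eta$ from $o$ to $v$. Since $E_0$ is determined at time $0$,
\[
\p{E_{3\tau}\setminus E_0}\ge\e\big[\one_{E_0^c}\,h(X_\tau)\big]\ge\pi(h)\p{E_0^c}-\beta.
\]
It remains to prove that $\pi(h)\ge1/16$. Shifting time by $\tau$, we start afresh with $X_0$ of law $\pi$, and with $\eta_0$ the minimizing path from $o$ to $X_0$. Then $\pi(h)=\p{H(\zeta_{2\tau})\ge\alpha}$, so it is enough to show that $\e H(\zeta_{2\tau})\ge1/8$.

Consider $(r,r')\in[0,\tau]^2$ with $X_r=Y_{r'}$. Among the vertices of $\eta_r$, ordered from $o$, let $z$ be the first that belongs to $X[r,2\tau]$, and let $z'$ be the first that belongs to $Y[r',r'+2\tau-r]$. Call $(r,r')$ \emph{good} if $z'$ does not come after $z$. Given $X[0,r]$ and $Y[0,r']$, the vertices $z$ and $z'$ are independent with the same law, so the pair is good with probability at least $1/2$. The segment of $\eta_r$ from $o$ to $z$ is not erased before time $2\tau$, so it is contained in $\zeta_{2\tau}$. Hence if a good pair exists then $Y[0,3\tau]$ meets $\zeta_{2\tau}$.

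Let
\[
I=\int_0^\tau\!\!\int_0^\tau\frac{\one_{\{X_r=Y_{r'}\}}}{\pi(X_r)}\,dr\,dr',
\]
and let $I'\le I$ be the same integral restricted to good pairs. Then $\e I=\tau^2$ and $\e I'\ge\tau^2/2$. By reversibility, the expected product of the integrands at $(r_1,r_1')$ and $(r_2,r_2')$ is $\tr P_{|r_1-r_2|+|r_1'-r_2'|}$. Therefore
\[
\e I^2=\sum_{i=1}^n\Big(\int_0^\tau\!\!\int_0^\tau e^{-\lambda_i|r_1-r_2|}\,dr_1\,dr_2\Big)^2\le\tau^4+4\tau^2\Gamma^2\le2\tau^4.
\]
Thus $\e H(\zeta_{2\tau})\ge\p{I'>0}\ge(\e I')^2/\e I^2\ge1/8$, which completes the proof of \eqref{eq:flux}.
\end{proof}

\section{Relating $\diam_\ell(T)$ and $\Gamma$}\label{sec:relate}
We first control all branches of $T^S$ at once, by running Wilson's algorithm from finer and finer sets of vertices, as in \cite{Schr}. Successive stages give summable contributions because $M$ decreases as the forest grows.

\begin{prop}\label{prop:height}
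For every nonempty $S\subset V$, we have $\|\h_S\|\lesssim\theta(S)^{1/3}$.
\end{prop}
\begin{proof}
Write $\theta=\theta(S)$. Let $x_1,x_2,\dots$ be independent with law $\pi$, and independent of $T^S$. Let $S_k$ be the union of $S$ and the branches of $x_1,\dots,x_k$, and let $\cF_k$ be generated by these vertices and branches. Given $\cF_k$, the rest of the forest has the law of $T^{S_k}$, and $\theta(S_k)\le\theta$.

Let $\mu_k$ be the largest mass of a component of $T^S-S_k$, and let $\eps=k^{-1/2}$. Each component is a \emph{fringe set}, consisting of a vertex and all its descendants, and it contains none of $x_1,\dots,x_k$. Among the fringe sets of mass at least $\eps$, the minimal ones are disjoint, so there are at most $1/\eps$ of them. Hence $\p{\mu_k\ge\eps}\le\eps^{-1}e^{-\eps k}$. By Lemma~\ref{lem:lps}, $M(S_k)\le2^8(\eps+\p{\mu_k\ge\eps\mid\cF_k})$, so Markov's inequality gives
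\begin{equation}\label{eq:Mk}
\p{M(S_k)>2^9k^{-1/2}}\le ke^{-\sqrt k}.
\end{equation}

Fix $y\ge1$ and let $k_j=2^j\lceil y^2\rceil$. Let $Z$ be the greatest length of a branch of one of $x_1,\dots,x_{k_0}$. For $j\ge0$, let $Z_j$ be the greatest length of the branch to $S_{k_j}$ from one of the vertices $x_i$ with $k_j<i\le k_{j+1}$. Almost surely every vertex is some $x_i$, so $\h_S\le Z+\sum_jZ_j$.

By Proposition~\ref{prop:branch}, \eqref{eq:Mk} and union bounds, there is an absolute $C$ such that
\[
\p{Z>Cy\theta^{1/3}}\le2k_0e^{-y},\qquad
\p{Z_j>Cyk_j^{1/12}\cdot\theta^{1/3}k_j^{-1/6}}\le k_je^{-\sqrt{k_j}}+2k_je^{-yk_j^{1/12}}.
\]
The thresholds sum to $O(y\theta^{1/3})$. Since $\sqrt{k_j}\ge y$ and $yk_j^{1/12}\ge(y+k_j^{1/12})/2$, the probabilities sum to $O(e^{-y/2})$.
\end{proof}

\begin{thm}\label{thm:onecell}
For every network and every $\pi$ of full support,
\[
\|\diam_\ell(T)\|\lesssim\Gamma^{1/3}+\max_v\ell(v).
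\]
\end{thm}
\begin{proof}
Let $x_0,x_1,\dots$ be independent with law $\pi$, and independent of $T$. In this proof $S_k$ denotes the subtree of $T$ spanned by $x_0,\dots,x_k$. Given these vertices and $S_k$, the rest of $T$ has the law of $T^{S_k}$.

If $S_k\ne V$, contract it to a vertex $o$ of mass $\pi(S_k)$. This amounts to restricting $\cE$ to functions that are constant on $S_k$. By the min--max principle, it does not increase $\Gamma$. It also leaves $\theta(A)$ unchanged for every $A\supset S_k$. Proposition~\ref{prop:hit}, applied in the contracted network, shows that $\theta(S_{k+1})>2^{18}\Gamma$ with conditional probability at most $1/8$. Since $\theta(S_k)$ decreases in $k$,
\[
\p{\theta(S_k)>2^{18}\Gamma}\le8^{-k}.
\]
With Proposition~\ref{prop:height}, this gives an absolute $C$ such that for all $k\ge1$,
\begin{equation}\label{eq:htk}
\p{\h_{S_k}>Ck\Gamma^{1/3}}\le8^{-k}+2e^{-3k}\le3\cdot8^{-k}.
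\end{equation}

Now let $z$ be a centroid of $T$, that is, a vertex such that every component of $T-z$ has mass at most $1/2$. Let $R$ be the greatest length of a path from a vertex $v^*$ to $z$, not counting $z$. Then $\diam_\ell(T)\le2R+\ell(z)$.

Given $T$, with probability at least $2^{-k-1}$ none of $x_0,\dots,x_k$ lies in the component of $T-z$ that contains $v^*$. In that case $S_k$ avoids this component, so $\h_{S_k}\ge R$. Hence \eqref{eq:htk} gives
\[
\p{R>Ck\Gamma^{1/3}}\le2^{k+1}\cdot3\cdot8^{-k}=6\cdot4^{-k}.\qedhere
\]
\end{proof}

\section{Decomposing a network into cells}\label{sec:cells}
In this section the conductances are fixed and we vary the measure. Let $\Delta f(v)=\sum_wc(v,w)(f(v)-f(w))$. Choose $f_1=1,f_2,\dots,f_n$ orthonormal in $L^2(\pi)$, with $\Delta f_i=\lambda_i\pi f_i$, and let
\[
g(v,w)=\sum_{i\ge2}\frac{f_i(v)f_i(w)}{\lambda_i}.
\]
This kernel is characterized by $\Delta g(\cdot,w)=\one_{\{w\}}-\pi$ and $\sum_v\pi(v)g(v,w)=0$. Its norm in $L^2(\pi\otimes\pi)$ is $\Gamma$.

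For any probability measure $\nu$ on $V$, let $\Pi_\nu$ be the operation of centring a kernel with respect to $\nu$ in each variable. It is an orthogonal projection in $L^2(\nu\otimes\nu)$. Define
\[
\Gamma(\nu)=\|\Pi_\nu g\|_{L^2(\nu\otimes\nu)},\qquad\ell_\nu(v)=(\nu(v)^2/c(v))^{1/3}.
\]
The kernel $\Pi_\nu g$ satisfies the same two equations as $g$, with $\nu$ in place of $\pi$. So if $\nu$ has full support, $\Gamma(\nu)$ is the quantity $\Gamma$ for the chain with stationary law $\nu$. Theorem~\ref{thm:onecell} then gives
\begin{equation}\label{eq:local}
\|\diam_{\ell_\nu}(T)\|\lesssim\Gamma(\nu)^{1/3}+\max_v\ell_\nu(v).
\end{equation}
Both sides are continuous in $\nu$, so \eqref{eq:local} holds for every probability measure $\nu$.

We will apply \eqref{eq:local} to the measures $\pi_U=\pi(\cdot\mid U)$, as $U$ ranges over a partition of $V$. The partition comes from the next lemma. The radii and the greedy selection in its proof are adapted from the facility location algorithm of Mettu and Plaxton \cite{MP}.

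\begin{lem}\label{lem:cluster}
Let $\rho$ be a pseudometric on $V$ and let $t>0$. There is a nonempty set $A\subset V$ such that
\[
t|A|+\sum_v\pi(v)\rho(v,A)^2\lesssim t\tr P_t+\e\rho(Y_0,Y_t)^2.
\]
\end{lem}
\begin{proof}
Write $B(v,r)$ for the closed ball of radius $r$ around $v$, and let $r(v)$ be the least $r>0$ with $r^2\pi(B(v,r))\ge t$. Since $B(v,r)\subset B(w,r+\rho(v,w))$, we have $|r(v)-r(w)|\le\rho(v,w)$. The kernel $p(v,w)=P_t(v,w)/\pi(w)$ is positive semidefinite, so $p(v,w)\le(p(v,v)+p(w,w))/2$. We first bound
\[
\Sigma:=\sum_v\pi(v)r(v)^2=\sum_{v,w}\pi(v)\pi(w)p(v,w)r(v)^2.
\]

The pairs with $\rho(v,w)\ge r(v)/4$ contribute at most $16\,\e\rho(Y_0,Y_t)^2$. For every other pair, $r(v)<4r(w)/3$ and $\rho(v,w)<r(w)/3$. These pairs therefore contribute at most
\[
\frac12\sum_v\pi(v)p(v,v)\,r(v)^2\pi\big(B(v,r(v)/4)\big)+\frac12\sum_w\pi(w)p(w,w)\,\frac{16}9r(w)^2\pi\big(B(w,r(w)/3)\big).
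\]
By the minimality of the radii, this is at most $16t\sum_v\pi(v)p(v,v)$. So
\[
\Sigma\le16\big(t\tr P_t+\e\rho(Y_0,Y_t)^2\big).
\]

Now go through the vertices in increasing order of $r$, and add $v$ to $A$ if no vertex already in $A$ lies in $B(v,4r(v))$. Then $\rho(v,A)\le4r(v)$ for all $v$, so $\sum_v\pi(v)\rho(v,A)^2\le16\Sigma$.

The balls $B(a,r(a))$, $a\in A$, are disjoint. Moreover, every $w\in B(a,r(a))$ has $r(w)\ge3r(a)/4$. Otherwise $w$ would have been examined before $a$, and some vertex added before $a$ would lie within $4r(w)<3r(a)$ of $w$, hence within $4r(a)$ of $a$. It follows that
\[
\Sigma\ge\frac9{16}\sum_{a\in A}r(a)^2\pi\big(B(a,r(a))\big)\ge\frac9{16}\,t|A|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cells}
For every $t>0$ there is a partition $\cU$ of $V$ such that
\[
|\cU|\lesssim K(t)\qquad\text{and}\qquad\sum_{U\in\cU}\pi(U)\Gamma(\pi_U)\lesssim tK(t).
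\]
\end{prop}
\begin{proof}
Using the identity $\frac1\lambda=\frac t{1+t\lambda}+\frac1{\lambda(1+t\lambda)}$, write $g(v,w)=g'(v,w)+\langle F(v),F(w)\rangle$, where
\[
g'(v,w)=\sum_{i\ge2}\frac{t\,f_i(v)f_i(w)}{1+t\lambda_i},\qquad
F(v)=\bigg(\frac{f_i(v)}{\sqrt{\lambda_i(1+t\lambda_i)}}\bigg)_{i\ge2}\in\mathbb R^{n-1}.
\]
Let $\rho(v,w)=|F(v)-F(w)|$. For $y\ge0$ we have $e^{-y}\le2(1+y)^{-2}$ and $1-e^{-y}\le2y/(1+y)$. Hence $\tr P_t\le2K(t)$, and
\[
\e\rho(Y_0,Y_t)^2=\sum_{i\ge2}\frac{2(1-e^{-t\lambda_i})}{\lambda_i(1+t\lambda_i)}\le4tK(t).
\]
Take $A$ from Lemma~\ref{lem:cluster} and assign each vertex to a nearest point of $A$. The nonempty classes form a partition $\cU$ with $|\cU|\lesssim K(t)$.

Fix $U\in\cU$ and let $\bar F$ be the mean of $F$ under $\pi_U$. The centred version of $\langle F(v),F(w)\rangle$ is $\langle F(v)-\bar F,F(w)-\bar F\rangle$. By Cauchy--Schwarz, its norm in $L^2(\pi_U\otimes\pi_U)$ is at most
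\[
\sum_v\pi_U(v)|F(v)-\bar F|^2\le\sum_v\pi_U(v)\rho(v,A)^2,
\]
since the mean minimizes the average squared distance. Centring does not increase the norm of $g'$, so
\[
\pi(U)\Gamma(\pi_U)\le\Big(\sum_{v,w\in U}\pi(v)\pi(w)g'(v,w)^2\Big)^{1/2}+\sum_{v\in U}\pi(v)\rho(v,A)^2.
\]
Now sum over $U$. The second terms total $O(tK(t))$, by Lemma~\ref{lem:cluster}. By Cauchy--Schwarz, the first terms total at most
\[
|\cU|^{1/2}\|g'\|_{L^2(\pi\otimes\pi)}\le|\cU|^{1/2}\,tK(t)^{1/2}\lesssim tK(t).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\cU$ from Proposition~\ref{prop:cells}. For $U\in\cU$, let $D_U$ be the maximum of $\ell(\gamma\cap U)$ over paths $\gamma$ in $T$. Then $\diam_\ell(T)\le\sum_UD_U$.

For $v\in U$ we have $\ell(v)=\pi(U)^{2/3}\ell_{\pi_U}(v)$, and also $\ell(v)\le(\pi(U)t)^{1/3}$ because $t\ge1/q(v)$. So \eqref{eq:local} gives
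\[
\|D_U\|\lesssim\pi(U)^{1/3}\big(\pi(U)\Gamma(\pi_U)+t\big)^{1/3}.
\]
By the triangle inequality, H\"older's inequality and $\sum_U\pi(U)=1$,
\[
\|\diam_\ell(T)\|\lesssim|\cU|^{1/3}\Big(\sum_U\pi(U)\Gamma(\pi_U)+t|\cU|\Big)^{1/3}\lesssim t^{1/3}K(t)^{2/3}.
\]
The theorem follows, since $\p{Z>2x\|Z\|}\le2e^{-2x}\le e^{-x}$ for $x\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
Give each edge conductance $1/(n\bar d)$ and let $\pi(v)=\deg(v)/(n\bar d)$. Then $q\equiv1$, the generator is $P-I$, and
\[
\diam(T)\le(n\bar d/\delta)^{1/3}\diam_\ell(T).
\]
Since $\lambda_i\le2$ and $k\le n/2$, we have $nB_k/k\ge1/4$. We may therefore apply Theorem~\ref{thm:general} with $t=2(nB_k/k)^{1/2}\ge1$. For this $t$ we have $K(t)\le k+nB_k/t^2\le2k$, so $t^{1/3}K(t)^{2/3}\lesssim k^{1/2}(nB_k)^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $k>n/2$ then the first bound is trivial, as $\diam(T)<n$ and $\lambda_{k+1}\le2$. Otherwise we use the theorem of Lyons and Oveis Gharan \cite{LOG} that $\lambda_i\gtrsim i^2/n^2$ for all $i\ge2$ in every connected regular graph. It gives
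\[
nB_k\lesssim\int_0^\infty\min\big(\lambda_{k+1}^{-2},\,n^4y^{-4}\big)\,dy\lesssim n\lambda_{k+1}^{-3/2},
\]
so the first bound follows from Theorem~\ref{thm:bubble}.

For the second bound, note that $\h(T)\w(T)\ge n-1\ge n/2$. Thus $\h(T)>y\w(T)$ implies $\diam(T)\ge\h(T)>(yn/2)^{1/2}$. Take $y$ to be a large constant multiple of $x^2k\lambda_{k+1}^{-1/2}$ and apply the first bound.
\end{proof}

\section{Conclusion}\label{sec:conc}
We close with three respects in which the results above may not be final.
\begin{enumerate}
\item Our tails are exponential, whereas the height bound of \cite{AB} in terms of volume is sub-Gaussian. The triangle inequality in Section~\ref{sec:proofs} allows all cells to be atypical at once, which is presumably wasteful. Is there an absolute $C$ such that, for $t$ as in Theorem~\ref{thm:general},
\[
\p{\diam_\ell(T)>Ct^{1/3}K(t)^{2/3}}\le e^{-K(t)}\,?
\]
\item Theorem~\ref{thm:gap} is optimal given $n$, $k$ and $\lambda_{k+1}$, but our bounds are not tight for every graph. On the two-dimensional torus they give the exponent $4/3$, while the growth exponent of planar loop-erased walk is $5/4$ \cite{Ken}. For which spectra is Theorem~\ref{thm:general} attained, up to a constant, by some network?
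\item A common generalization of this paper and of \cite{AB,ABD} would weight each spanning tree of a general graph by an arbitrary function of its degrees. Wilson's algorithm is then unavailable. Some restriction is also needed, since such weights can single out the Hamiltonian paths. Does Theorem~\ref{thm:gap} persist when the ratios of consecutive degree weights are bounded above and below?
\end{enumerate}

\end{document}
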